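\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\free}{\mathfrak f}
\newcommand{\aff}{\operatorname{Aff}}
\newcommand{\affh}{\operatorname{Aff_h}}
\newcommand{\anh}{\operatorname{Anh}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Horizontally affine functions: a short proof]{A short proof of the classification of horizontally affine functions on step-2 Carnot algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{20F18, 53C17, 15A75}
\keywords{horizontally affine functions; step-2 Carnot algebras; exterior algebra.}

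\begin{abstract}
In this paper we give a short proof of the theorem of Le Donne, Morbidelli, and Rigot that identifies the horizontally affine functions on the free step-2 Carnot algebra of rank $n$ with the exterior algebra of $\R^n$. An identity between the values at three collinear points shows both that right translations preserve these functions and that horizontal difference operators anticommute on them. The theorem follows directly, with no regularity assumption and in all ranks and degrees at once. We then recover the classification on every step-2 Carnot algebra, and the criteria for all horizontally affine functions to be affine.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{sect:introduction}

In this paper we give a short and self-contained proof of the classification of horizontally affine functions on step-2 Carnot algebras, due to Le Donne, Morbidelli, and Rigot~\cite{LMR}. Their answer is phrased in terms of an exterior algebra. We shall see that this algebra acts on the functions to be classified, and that the classification can be read off from the action.

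We begin with the definitions, mostly in the notation of~\cite{LMR}. A \emph{step-2 Carnot algebra} is a finite dimensional real\footnote{As in~\cite{LMR}, one may replace $\R$ throughout by any field of characteristic zero.} Lie algebra with a decomposition $\g=\g_1\oplus\g_2$ in which $\g_2=[\g_1,\g_1]$ is nonzero and central. Its \emph{rank} is $\dim\g_1$. The product
\[
x\cdot x':=x+x'+[x,x']
\]
turns $\g$ into a group with neutral element $0$. A function $f:\g\to\R$ is \emph{horizontally affine}, or \emph{h-affine}, if $f(x\cdot(ty))$ is an affine function of $t\in\R$ whenever $x\in\g$ and $y\in\g_1$. Neither continuity nor measurability is required. These functions form a vector space $\affh(\g)$. It contains the space $\aff(\g)$ of ordinary affine functions, because $x\cdot(ty)=x+t(y+[x,y])$. For $t\neq0$, let $\delta_t$ be the linear map that multiplies $\g_1$ by $t$ and $\g_2$ by $t^2$. For an integer $i\geq0$, we write $\affh(\g)_i$ for the space of h-affine functions that are \emph{$i$-homogeneous}, meaning that $f\circ\delta_t=t^if$ for all $t\neq0$.

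The main theorem concerns the free case. Let $\Lambda^*=\bigoplus_{k=0}^n\Lambda^k$, with $\Lambda^k:=\Lambda^k\R^n$, be the exterior algebra. The free step-2 Carnot algebra of rank $n\geq2$ is $\free_n:=\Lambda^1\oplus\Lambda^2$, with $[\theta,\theta']:=\theta\wedge\theta'$ on $\Lambda^1$. The letters $\theta$ and $\omega$ will always stand for elements of $\Lambda^1$ and $\Lambda^2$, and powers of elements of $\free_n$ are taken in $\Lambda^*$. To $\eta\in\Lambda^{n-i}$ one associates the map $\varphi_\eta:\free_n\to\Lambda^n$,
\begin{equation} \label{e:phi}
\varphi_\eta(\theta+\omega):=
\begin{cases}
\omega^k\wedge\eta & \text{if } i=2k,\\
\theta\wedge\omega^k\wedge\eta & \text{if } i=2k+1.
\end{cases}
\end{equation}
Throughout, $\nu$ is an arbitrary fixed nonzero element of $\Lambda^n$.

\begin{theorem}[{\cite[Theorem~1.1]{LMR}}] \label{thm:free}
Let $n\geq2$. Then
\begin{enumerate}
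\item[(i)] $\affh(\free_n)=\bigoplus_{i=0}^n\affh(\free_n)_i$;
\item[(ii)] for $0\leq i\leq n$, the relation $f\nu=\varphi_\eta$ defines a linear bijection $\eta\mapsto f$ from $\Lambda^{n-i}$ onto $\affh(\free_n)_i$.
\end{enumerate}
Thus $\affh(\free_n)$ is isomorphic to $\Lambda^*$ and has dimension $2^n$.
\end{theorem}

The proof in~\cite{LMR}, which is the only earlier one we know of, starts from the case $n=2$, obtained from a lemma of Cheeger and Kleiner~\cite[Lemma~4.10]{CK}. This case is used to expand an h-affine function as a polynomial in coordinates. Most monomials are then ruled out, and the coefficients of the others are compared until the powers of $\omega$ appear. Odd degrees need in addition a division property of the exterior algebra, proved by induction on $n$.

Let us describe the argument that replaces these steps. For $y,z\in\g_1$, the points $y\cdot z$, $(2z)\cdot(-3y)$, and $(\frac12z)\cdot(3y)$ lie on one horizontal line. As a result, every h-affine function satisfies
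\begin{equation} \label{e:three-points}
3f(x\cdot y\cdot z)=f\bigl(x\cdot(2z)\cdot(-3y)\bigr)+2f\bigl(x\cdot(\tfrac12z)\cdot(3y)\bigr).
\end{equation}
The point of this identity is that it reverses the order of $y$ and $z$, and we use it twice. First, it shows that right translates of h-affine functions are h-affine. Second, it shows that the operators $D_yf(x):=f(x\cdot y)-f(x)$ anticommute on $\affh(\g)$. Hence $\Lambda^*$ acts on $\affh(\free_n)$, and right translation by $x$ turns out to be the action of $E(x):=\sum_m x^m/m!$. Evaluating at $0$, we find that $f(x)$ is a linear function of $E(x)$, which is the content of Theorem~\ref{thm:free}.

For completeness we also derive the other three theorems stated in the introduction of~\cite{LMR}. Here we follow that paper in pulling functions back to $\free_n$.

\begin{theorem}[{\cite[Theorem~1.2]{LMR}}] \label{thm:nonfree}
If a step-2 Carnot algebra $\g$ of rank $r$ is not isomorphic to $\free_r$, then $\affh(\g)=\bigoplus_{i=0}^{r-1}\affh(\g)_i$.
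\end{theorem}

A \emph{Carnot morphism} is a Lie algebra homomorphism that maps each of the two layers into the corresponding one. For $K\subset\Lambda^*$, let $\anh K$ be the space of all $\eta\in\Lambda^*$ with $\eta\wedge\zeta=0$ for every $\zeta\in K$, and let $\anh^jK:=\Lambda^j\cap\anh K$.

\begin{theorem}[{\cite[Theorem~1.3]{LMR}}] \label{thm:quotient}
Let $\pi:\free_n\to\g$ be a Carnot morphism onto a step-2 Carnot algebra. For $0\leq i\leq n$, the relation $(f\circ\pi)\nu=\varphi_\eta$ defines a linear bijection $\eta\mapsto f$ from $\anh^{n-i}\Ker\pi$ onto $\affh(\g)_i$. Moreover $\affh(\g)$ is isomorphic to $\anh\Ker\pi$, and so has finite dimension.
\end{theorem}

The algebra $\g$ is called \emph{$\mathcal I$-null} if $b=0$ is the only bilinear form $b:\g_1\times\g_2\to\R$ such that
\begin{equation} \label{e:b}
b(y,[y,z])=0\quad\text{for all } y,z\in\g_1.
\end{equation}

\begin{theorem}[{\cite[Theorem~1.4]{LMR}}] \label{thm:affine}
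Let $\g$ be a step-2 Carnot algebra and let $\pi:\free_n\to\g$ be any surjective Carnot morphism with $n\geq3$. Each of the following conditions implies all the others:
\begin{enumerate}
\item[(i)] $\affh(\g)=\aff(\g)$;
\item[(ii)] $\affh(\g)=\bigoplus_{i=0}^2\affh(\g)_i$;
\item[(iii)] $\affh(\g)_i=\{0\}$ for $i=3$, or equivalently for all $i\geq3$;
\item[(iv)] $\g$ is $\mathcal I$-null;
\item[(v)] $\anh^{n-i}\Ker\pi=\{0\}$ for $i=3$, or equivalently for all $3\leq i\leq n$.
\end{enumerate}
\end{theorem}

Several of our ingredients have precedents. The geometry behind~\eqref{e:three-points} is that of the horizontal lines joining two parallel horizontal lines in the Heisenberg group, which Cheeger and Kleiner~\cite{CK} used to classify monotone sets; see Remark~\ref{rmk:geometry}, and~\cite{MR} for the role of h-affine functions in that problem. The differential relation $XYf+YXf=0$, for horizontal left-invariant fields $X,Y$ and locally integrable h-affine $f$, is noted in~\cite[Remark~2.8]{LMR}, though the classification there does not use it. Right difference operators underlie Leibman's polynomial maps~\cite{Leibman}. They also appear in the work of Antonelli and Le Donne~\cite{ALD}, who show that horizontally polynomial distributions on connected nilpotent Lie groups are polynomials. Finally, the exponential $E$ is classical in the theory of pure spinors~\cite{Cartan,Chevalley}. Our contribution is the identity~\eqref{e:three-points}, together with its use to let $\Lambda^*$ act on functions of which no regularity is known. No result from these works is used in the proofs.

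Section~\ref{sect:translations} establishes~\eqref{e:three-points} and its two consequences, and Section~\ref{sect:free} completes the proof of Theorem~\ref{thm:free}. We deduce Theorems~\ref{thm:nonfree} and~\ref{thm:quotient} in Section~\ref{sect:arbitrary}, and Theorem~\ref{thm:affine} in Section~\ref{sect:affine}. Two standard facts about $\Lambda^*$ are recalled, with proofs, in Section~\ref{sect:appendix}.

\section{Right translations and horizontally affine functions} \label{sect:translations}

In this section $\g=\g_1\oplus\g_2$ is any step-2 Carnot algebra. We first recall the familiar fact that horizontal directions generate the group.

\begin{lemma} \label{lem:generation}
If $e_1,\dots,e_r$ is a basis of $\g_1$, then every element of $\g$ is a finite product of elements $te_j$ with $t\in\R$ and $1\leq j\leq r$.
\end{lemma}

\begin{proof}
The product $(t_1e_1)\cdots(t_re_r)$ has $\g_1$-component $\sum_jt_je_j$. Multiplying it by $(te_i)\cdot e_j\cdot(-te_i)\cdot(-e_j)=2t[e_i,e_j]$ adds $2t[e_i,e_j]$ to it, and the brackets $[e_i,e_j]$ span $\g_2$.
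\end{proof}

\begin{lemma} \label{lem:three-points}
The identity~\eqref{e:three-points} holds for all $f\in\affh(\g)$, $x\in\g$, and $y,z\in\g_1$.
\end{lemma}

\begin{proof}
Since $[y+z,z-4y]=5[y,z]$, we have
\[
p(s):=y\cdot z\cdot\bigl(s(z-4y)\bigr)=(1-4s)y+(1+s)z+(1+5s)[y,z].
\]
In particular $p(0)=y\cdot z$ and
\begin{align*}
p(1)&=-3y+2z+6[y,z]=(2z)\cdot(-3y),\\
p(-\tfrac12)&=3y+\tfrac12z-\tfrac32[y,z]=(\tfrac12z)\cdot(3y).
\end{align*}
The function $h(s):=f(x\cdot p(s))$ is affine, so $3h(0)=h(1)+2h(-\frac12)$.
\end{proof}

For $x\in\g$, let $R_x$ be the right translation of functions, $(R_xf)(p):=f(p\cdot x)$, so that $R_{x\cdot x'}=R_xR_{x'}$. For $y\in\g_1$ we set $D_y:=R_y-1$, where $1$ is the identity operator.

\begin{proposition} \label{prop:operators}
The space $\affh(\g)$ is invariant under $R_x$ for every $x\in\g$. As operators on this space,
\begin{equation} \label{e:operators}
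R_{ty}=1+tD_y\quad\text{and}\quad D_yD_z=-D_zD_y
\end{equation}
for all $y,z\in\g_1$ and $t\in\R$.
\end{proposition}

\begin{proof}
Let $f\in\affh(\g)$ and replace $y$ by $ty$ in~\eqref{e:three-points}. The left side becomes $3(R_zf)(x\cdot(ty))$. Both terms on the right are affine in $t$, since $t$ occurs only in their last factor. Hence $R_zf\in\affh(\g)$ for every $z\in\g_1$, and invariance under all $R_x$ follows from Lemma~\ref{lem:generation}.

The equality $R_{ty}=1+tD_y$ restates the definition of an h-affine function. Now~\eqref{e:three-points} says that $3R_yR_z=R_{2z}R_{-3y}+2R_{z/2}R_{3y}$ on $\affh(\g)$, that is,
\begin{align*}
3(1+D_y)(1+D_z)&=(1+2D_z)(1-3D_y)+(2+D_z)(1+3D_y)\\
&=3(1+D_y+D_z-D_zD_y).
\end{align*}
Therefore $D_yD_z=-D_zD_y$.
\end{proof}

\begin{remark} \label{rmk:geometry}
Here is how one finds~\eqref{e:three-points}. If $[y,z]\neq0$, the products in reverse order, $(bz)\cdot(ay)=ay+bz-ab[y,z]$ with $a,b\in\R$, fill a quadric in the Heisenberg algebra generated by $y$ and $z$. One looks for a horizontal line through $y\cdot z$ that meets this quadric twice, and the direction $z-4y$ is chosen so that the two points have rational coefficients. When $y$ is replaced by $ty$, these points move along two parallel horizontal lines, as in~\cite[Section~2.2]{CK}.
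\end{remark}

\section{The classification on free step-2 Carnot algebras} \label{sect:free}

We now prove Theorem~\ref{thm:free}. We first check that the exponential of $\Lambda^*$ is multiplicative on the group $\free_n$, and then show that the h-affine functions are exactly the linear functions of this exponential. Fix a basis $e_1,\dots,e_n$ of $\Lambda^1$.

Every $x\in\free_n$ is nilpotent in $\Lambda^*$, so $E(x):=\sum_{m\geq0}x^m/m!$ is a finite sum. Since $\Lambda^2$ is central in $\Lambda^*$, we have $E(x+\omega)=E(x)\wedge E(\omega)$. In particular
\begin{equation} \label{e:E}
E(\theta+\omega)=(1+\theta)\wedge\sum_{k\geq0}\frac{\omega^k}{k!}.
\end{equation}

\begin{lemma} \label{lem:E}
We have $E(x\cdot x')=E(x)\wedge E(x')$ for all $x,x'\in\free_n$, and $E(\free_n)$ spans $\Lambda^*$.
\end{lemma}

\begin{proof}
By~\eqref{e:E},
\[
E(\theta\cdot\theta')=(1+\theta+\theta')\wedge(1+\theta\wedge\theta')=(1+\theta)\wedge(1+\theta').
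\]
Multiplying by the central element $E(\omega)\wedge E(\omega')$ gives the first claim for $x=\theta+\omega$ and $x'=\theta'+\omega'$. The span of $E(\free_n)$ is therefore a subalgebra. It contains $1=E(0)$ and every $\theta=E(\theta)-1$, so it is all of $\Lambda^*$.
\end{proof}

For $\alpha,\eta\in\Lambda^*$, write the component of degree $n$ of $\alpha\wedge\eta$ as $\langle\alpha,\eta\rangle\nu$. This is the usual nondegenerate pairing on $\Lambda^*$, see Lemma~\ref{lem:pairing}. We define $F_\eta:\free_n\to\R$ by
\[
F_\eta(x):=\langle E(x),\eta\rangle.
\]

\begin{proposition} \label{prop:F}
The map $\eta\mapsto F_\eta$ is a linear bijection from $\Lambda^*$ onto $\affh(\free_n)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:E}, $F_\eta(x\cdot(t\theta))=\langle E(x)\wedge(1+t\theta),\eta\rangle$ is affine in $t$, so $F_\eta$ is h-affine. The map is injective because $E(\free_n)$ spans $\Lambda^*$.

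We prove that it is surjective. The algebra $\Lambda^*$ is presented by the generators $e_j$ and the relations $e_i\wedge e_j=-e_j\wedge e_i$ for $1\leq i,j\leq n$. By~\eqref{e:operators} there is thus a homomorphism of unital algebras
\[
\rho:\Lambda^*\to\End(\affh(\free_n))\quad\text{with}\quad\rho(e_j)=D_{e_j}.
\]
The maps $x\mapsto R_x$ and $x\mapsto\rho(E(x))$ are both multiplicative, and both send $te_j$ to $1+tD_{e_j}$. By Lemma~\ref{lem:generation} they coincide. Hence every $f\in\affh(\free_n)$ satisfies
\[
f(x)=(R_xf)(0)=\bigl(\rho(E(x))f\bigr)(0).
\]
The linear form $\alpha\mapsto(\rho(\alpha)f)(0)$ on $\Lambda^*$ equals $\langle\,\cdot\,,\eta\rangle$ for some $\eta$, and then $f=F_\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
If $\eta\in\Lambda^{n-i}$, only the part of degree $i$ of~\eqref{e:E} contributes to $F_\eta$, so that
\begin{equation} \label{e:F-phi}
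\varphi_\eta=\lfloor i/2\rfloor!\,F_\eta\,\nu.
\end{equation}
Thus the bijection of Proposition~\ref{prop:F} sends $\Lambda^{n-i}$ into $\affh(\free_n)_i$. The sum of the spaces $\affh(\free_n)_i$ is direct, since $f\mapsto f\circ\delta_2$ acts on them by the distinct scalars $2^i$. As the images of the $\Lambda^{n-i}$ already add up to $\affh(\free_n)$, we obtain (i), and the image of $\Lambda^{n-i}$ is the whole of $\affh(\free_n)_i$. In view of~\eqref{e:F-phi}, this gives (ii).
\end{proof}

\section{The classification on arbitrary step-2 Carnot algebras} \label{sect:arbitrary}

To obtain Theorems~\ref{thm:nonfree} and~\ref{thm:quotient}, it remains to decide which functions $F_\eta$ descend to a quotient. Let $\pi:\free_n\to\g$ be a surjective Carnot morphism. One exists for each $n\geq\rank\g$: extend a linear surjection $\Lambda^1\to\g_1$ by $\pi(\theta\wedge\theta'):=[\pi(\theta),\pi(\theta')]$. The map $\pi$ is also a group homomorphism. Its kernel is the sum of a subspace of $\Lambda^1$ and a subspace of $\Lambda^2$, so Lemma~\ref{lem:annihilator} applies to it.

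\begin{lemma} \label{lem:descent}
The function $F_\eta$ is constant on each fiber of $\pi$ if and only if $\eta\in\anh\Ker\pi$.
\end{lemma}

\begin{proof}
The fibers are the cosets $x\cdot\Ker\pi$, and $F_\eta(x\cdot\zeta)=F_{E(\zeta)\wedge\eta}(x)$ by Lemma~\ref{lem:E}. By the injectivity in Proposition~\ref{prop:F}, the condition on $F_\eta$ means that $(E(\zeta)-1)\wedge\eta=0$ for all $\zeta\in\Ker\pi$. Now
\[
E(\zeta)-1=\Bigl(1+\frac{\zeta}{2!}+\frac{\zeta^2}{3!}+\cdots\Bigr)\wedge\zeta,
\]
and the first factor is invertible, being $1$ plus a nilpotent element. So the condition is that $\zeta\wedge\eta=0$ for all $\zeta\in\Ker\pi$, and we conclude by Lemma~\ref{lem:annihilator}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:nonfree} and~\ref{thm:quotient}]
We have $\pi(x\cdot(t\theta))=\pi(x)\cdot(t\pi(\theta))$, $\pi(\Lambda^1)=\g_1$, and $\pi\circ\delta_t=\delta_t\circ\pi$. Hence a function $f$ on $\g$ is h-affine, respectively $i$-homogeneous, exactly when $f\circ\pi$ is. By Proposition~\ref{prop:F} and Lemma~\ref{lem:descent}, the relation $f\circ\pi=F_\eta$ therefore defines a linear bijection from $\anh\Ker\pi$ onto $\affh(\g)$. By Theorem~\ref{thm:free}~(ii) and~\eqref{e:F-phi}, it maps $\anh^{n-i}\Ker\pi$ onto $\affh(\g)_i$, and on this subspace it differs from the map in Theorem~\ref{thm:quotient} by a nonzero constant factor. This proves Theorem~\ref{thm:quotient}.

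Since $\anh\Ker\pi$ is graded by Lemma~\ref{lem:annihilator}, we also get
\begin{equation} \label{e:decomposition}
\affh(\g)=\bigoplus_{i=0}^n\affh(\g)_i.
\end{equation}
For Theorem~\ref{thm:nonfree}, take $n=r$. Then $\Ker\pi\neq\{0\}$, so $\anh^0\Ker\pi=\{0\}$ and the last summand in~\eqref{e:decomposition} vanishes.
\end{proof}

\section{When all horizontally affine functions are affine} \label{sect:affine}

In this section we deduce Theorem~\ref{thm:affine}, essentially as in~\cite[Section~5.1]{LMR}. We fix a surjective Carnot morphism $\pi:\free_n\to\g$ with $n\geq3$, and a linear right inverse $\sigma$ of $\pi$ with $\sigma(\g_k)\subset\Lambda^k$ for $k=1,2$. Elements of $\g$ are written $x_1+x_2$ with $x_k\in\g_k$.

\begin{lemma} \label{lem:low-degrees}
The homogeneous summands of $\affh(\g)$ have the following properties.
\begin{enumerate}
\item[(a)] $\bigoplus_{i=0}^2\affh(\g)_i=\aff(\g)$.
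\item[(b)] $\affh(\g)_3$ consists of the functions $x_1+x_2\mapsto b(x_1,x_2)$, where $b$ is bilinear and satisfies~\eqref{e:b}.
\item[(c)] If $i\geq1$ and $\affh(\g)_i\neq\{0\}$, then $\affh(\g)_{i-1}\neq\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\in\affh(\g)_i$ be nonzero. Then $i\leq n$ by~\eqref{e:decomposition}, and Theorem~\ref{thm:quotient} gives a nonzero $\eta\in\anh^{n-i}\Ker\pi$ with $(f\circ\pi)\nu=\varphi_\eta$. Hence $f\nu=\varphi_\eta\circ\sigma$.

(a) If $i\leq2$, then $f$ is affine by~\eqref{e:phi}. Conversely, an affine function is the sum of a constant, a linear form in $x_1$, and a linear form in $x_2$. These are h-affine and homogeneous of degrees $0$, $1$, and $2$.

(b) If $i=3$, then $b(x_1,x_2):=f(x_1+x_2)$ is bilinear by~\eqref{e:phi}. It satisfies~\eqref{e:b} because $b(y,[y,z])\nu=\varphi_\eta(\sigma y+\sigma y\wedge\sigma z)=0$. Conversely, a bilinear form satisfying~\eqref{e:b} defines a $3$-homogeneous function, which is h-affine since
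\[
b(x_1+ty,x_2+t[x_1,y])=b(x_1,x_2)+t\,b(y,x_2).
\]

(c) If $i\geq1$, choose a monomial occurring in $\eta$ and a basis vector $e_j$ missing from it. Then $e_j\wedge\eta$ is a nonzero element of $\anh^{n-i+1}\Ker\pi$, and Theorem~\ref{thm:quotient} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
The two versions of (iii) agree by Lemma~\ref{lem:low-degrees}~(c). They correspond to the two versions of (v) by Theorem~\ref{thm:quotient}, and they are equivalent to (ii) by~\eqref{e:decomposition}. Finally, Lemma~\ref{lem:low-degrees}~(a) gives the equivalence of (i) and (ii), and Lemma~\ref{lem:low-degrees}~(b) that of (iii) and (iv).
\end{proof}

\section{Appendix on exterior algebra} \label{sect:appendix}

We record here the two standard facts about $\Lambda^*$ that were quoted above.

\begin{lemma} \label{lem:pairing}
Every linear form on $\Lambda^*$ equals $\langle\,\cdot\,,\eta\rangle$ for exactly one $\eta\in\Lambda^*$.
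\end{lemma}

\begin{proof}
The monomials $e_J:=e_{j_1}\wedge\cdots\wedge e_{j_k}$, where $J=\{j_1<\dots<j_k\}\subset\{1,\dots,n\}$, form a basis of $\Lambda^*$. We have $\langle e_I,e_J\rangle\neq0$ exactly when $I$ and $J$ are complementary, so the matrix of the pairing is invertible.
\end{proof}

\begin{lemma} \label{lem:annihilator}
Let $K\subset\Lambda^*$ be a subspace spanned by homogeneous elements. Then $\anh K=\bigoplus_j\anh^jK$, and $\eta\in\anh K$ if and only if $\zeta\wedge\eta=0$ for all $\zeta\in K$.
\end{lemma}

\begin{proof}
Write $\eta=\sum_j\eta_j$ with $\eta_j\in\Lambda^j$, and let $\zeta\in K$ be homogeneous. The products $\eta_j\wedge\zeta=\pm\zeta\wedge\eta_j$ lie in different degrees. So each of the equations $\eta\wedge\zeta=0$ and $\zeta\wedge\eta=0$ holds exactly when all these products vanish.
\end{proof}

\end{document}
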